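\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\mh}{\mathbf h}
\newcommand{\OO}{\mathcal O}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Hom}{Hom}

\title[Short proofs for Cohomology-Developed matrices]{Cohomology-Developed Matrices - short proofs of the classification and of the Flag-Variety construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purpose of this note is to give a short proof of the theorem of Goldberger and Dula that classifies, by group cohomology, the matrices to which a given permutation action lifts. We write the lifting problem as one equation between two homomorphisms. The classification then follows from an elementary lemma on fixed points and the isomorphism theorems. We also reprove the principal application of their theory, the existence of the Projective-Space, Grassmannian and Flag-Variety weighing matrices. Here the entries are given by a closed formula, and one explicit linear map shows that two given rows are orthogonal.
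\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_n$ be the group of complex $n$th roots of unity. An $N\times N$ matrix $A$ over $\{0\}\cup\mu_n$ with $AA^*=wI$ is called a \emph{generalized weighing matrix}, and $GW(N,w;n)$ denotes the set of such matrices. A common way to find one is to prescribe its symmetries. Group-developed and cocyclic matrices \cite{HdL,dLF} arise in this way from a group that permutes the rows and the columns regularly.

Goldberger and Dula \cite{GD} allow arbitrary transitive actions. Given a $\{0,1\}$-matrix invariant under a finite group $G$, their \emph{Automorphism Lifting Problem} asks for all ways of replacing the ones by roots of unity so that each element of $G$ is still an automorphism, up to rescaling rows and columns. The solutions are the \emph{Cohomology-Developed matrices}, and they come with a filtration $\mh^0\subseteq\mh^1\subseteq\mh^2$. The main structure theorem \cite[Theorem 3.12]{GD} describes $\mh^0$ and $\mh^1/\mh^0$ by cohomology groups, and \cite[\S7]{GD} treats the last step. The principal application is a family of weighing matrices indexed by flags over a finite field \cite[Theorem 6.13]{GD}. It includes the matrices of Paley \cite{Paley} and Berman \cite{Berman}, and a Grassmannian family.

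We prove both the structure theorem (Theorem \ref{main}) and the flag theorem (Theorem \ref{flag}) in full. The two proofs are independent of each other and use no result of \cite{GD}.

The original proof of the structure theorem draws on a separate verification that the filtration consists of groups, on the classification of monomial covers up to conjugacy, and on a development algorithm built from coinduced modules and explicit Eckmann--Shapiro formulas. We observe that $\mh^0,\mh^1,\mh^2$ are the preimages of three evident groups under a single homomorphism. The group structure and the injectivity statement are then immediate, and the image is found by one short lemma. The original proof of the flag theorem constructs the matrix from this theory, and then classifies the orbits of $GL_d(\FF_q)$ on pairs of flags \cite[Lemmas 6.10--6.12]{GD}. We write the entries down, and need neither the theory nor that classification.

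Several of the ingredients have a history. Cameron \cite{Cam} attached classes in $H^1$ and $H^2$ to a group preserving a switching class of graphs, by the same kind of argument. Goldberger and Kotsireas \cite[\S3]{GK} view Cohomology-Developed matrices modulo rescaling as the invariants of a quotient module, and state a spectral sequence for it when $n=2$. Our argument can be read as a hand computation of its low-degree part. Lemma \ref{fix} and Proposition \ref{stab} together form the classical Eckmann--Shapiro Lemma in degree one \cite{Brown}; we include their proofs. An approach through monomial representations, going back to Higman \cite{Hig}, is developed in \cite{BODE,EOS}, and \cite{EOS} quotes the Grassmannian family from \cite{GD}. Determinant kernels on Grassmannians are familiar from intertwining operators over local fields, see e.g.\ \cite{GS}. Finally, the idea that a symmetry fixing two rows with different signs forces their orthogonality is that of \cite[Theorem 5.2(c)]{GD}, and the linear map we use is a coordinate-free form of the diagonal matrix in \cite[Lemma 6.12]{GD}.

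The note is arranged as follows. Section 2 turns the lifting problem into an equation, and Section 3 proves the structure theorem. Section 4 constructs the weighing matrices. Section 5 treats $H^2$-development and cocyclic matrices.

\section{Automorphism Groups}

\subsection{Notation}
Let $G$ be a finite group. We write $G$-modules multiplicatively, and $G$ acts trivially on $\mu_n$. For a finite $G$-set $S$, let $\mu_n^S$ be the module of functions $u:S\to\mu_n$, with $(gu)_s=u_{g^{-1}s}$.

For a module $N$, let $C^1(G,N)$ be the group of all functions $G\to N$. For $a\in N$ and $c\in C^1(G,N)$ put
\[
\partial a(g)=\frac{a}{ga},\qquad dc(g,h)=\frac{c(g)\cdot gc(h)}{c(gh)}.
\]
The maps $\partial$ and $d$ are homomorphisms, and they commute with maps of modules. The kernel of $\partial$ is the group of invariants $H^0(G,N)$. Its image $B^1(G,N)$, the \emph{coboundaries}, lies in the kernel $Z^1(G,N)$ of $d$, the \emph{cocycles}. The quotient is $H^1(G,N)$.

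\subsection{The Automorphism Lifting Problem}
Fix disjoint finite transitive $G$-sets $X,Y$ and a $G$-stable set $\OO\subseteq X\times Y$. As in \cite{GD}, assume that $\OO$ is \emph{irreducible}: the bipartite graph on $X\sqcup Y$ with edge set $\OO$ is connected. Put
\[
M=\mu_n^{\OO},\qquad D=\mu_n^{X\sqcup Y}=\mu_n^X\times\mu_n^Y .
\]
In \cite{GD} these modules are written $\mu_n[\OO]$ and $\mu_n[X]\oplus\mu_n[Y]$. We regard $M$ as the group of $X\times Y$ matrices over $\{0\}\cup\mu_n$ with support $\OO$, under entrywise multiplication, and $D$ as the group of pairs of diagonal matrices.

A pair $(P,Q)$ of monomial $\mu_n$-matrices acts by $A\mapsto PAQ^*$. It is an \emph{automorphism} of $A$ if it fixes $A$. A diagonal pair $u\in D$ acts as entrywise multiplication by $\delta u$, where
\[
\delta:D\to M,\qquad (\delta u)_{x,y}=u_x/u_y .
\]
Matrices in the same coset of $\delta D$ are called \emph{$D$-equivalent}. The map $\delta$ is a map of modules. By connectedness its kernel consists of the constant functions, that is, it is the image of the diagonal embedding $\Delta:\mu_n\to D$. We identify this kernel with $\mu_n$.

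Let $p(g)$ be the pair of permutation matrices of $g$ on $X$ and $Y$. Every choice of monomial pairs above the $p(g)$ has the form $s_c(g)=c(g)p(g)$ for a unique $c\in C^1(G,D)$. We have
\begin{equation}\label{mult}
s_c(g)s_c(h)=dc(g,h)\,s_c(gh),
\end{equation}
so $s_c$ is a homomorphism exactly when $c$ is a cocycle. The pair $s_c(g)$ sends $A\in M$ to $\delta c(g)\cdot gA$. Hence all the $s_c(g)$ are automorphisms of $A$ if and only if
\begin{equation}\label{key}
\partial A=\delta c .
\end{equation}

\begin{defn}[{\cite[Definitions 2.14 and 2.16]{GD}}]
A matrix $A\in M$ is
\begin{itemize}
\item[(a)] \emph{$H^0$-developed} if it is $D$-equivalent to a $G$-invariant matrix;
\item[(b)] \emph{$H^1$-developed} if it is fixed by the image of some homomorphism $s_c$;
\item[(c)] \emph{$H^2$-developed}, or \emph{Cohomology-Developed}, if it has an automorphism above each $p(g)$.
\end{itemize}
These sets of matrices are denoted by $\mh^0,\mh^1,\mh^2$.
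\end{defn}

The matrix $A/\delta u$ is invariant exactly when $\partial A=\partial\delta u=\delta\partial u$. So the three definitions read
\begin{equation}\label{filt}
\begin{gathered}
\mh^0=\partial^{-1}\bigl(\delta B^1(G,D)\bigr),\qquad
\mh^1=\partial^{-1}\bigl(\delta Z^1(G,D)\bigr),\\
\mh^2=\partial^{-1}\bigl(\delta C^1(G,D)\bigr).
\end{gathered}
\end{equation}
In particular $\delta D\subseteq\mh^0\subseteq\mh^1\subseteq\mh^2$ is a chain of groups, and each $\mh^i$ is closed under $D$-equivalence.

\section{$H^1$-developed matrices}

\subsection{Orientability}
Following \cite[Definition 2.11]{GD}, call $c\in C^1(G,D)$ \emph{orientable} if $c(g)_x=c(g)_y$ whenever $(x,y)\in\OO$ and $g$ fixes both $x$ and $y$. Equivalently, $\delta c(g)$ equals $1$ at every point of $\OO$ fixed by $g$.

\begin{lem}\label{fix}
Let $S$ be a finite $G$-set. A cocycle $z\in Z^1(G,\mu_n^S)$ is a coboundary if and only if $z(g)_s=1$ whenever $gs=s$.
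\end{lem}

\begin{proof}
Necessity is clear from $\partial a(g)_s=a_s/a_{g^{-1}s}$. For sufficiency, write the cocycle identity as
\begin{equation}\label{coc}
z(gh)_{gs}=z(g)_{gs}\,z(h)_s .
\end{equation}
In each orbit choose a point $s_0$, and set $a_{hs_0}=z(h)_{hs_0}$. By \eqref{coc} and the hypothesis, this value is unchanged when $h$ is multiplied on the right by an element fixing $s_0$. Thus $a\in\mu_n^S$ is well defined. For $s=hs_0$, equation \eqref{coc} says $a_{gs}=z(g)_{gs}\,a_s$, that is, $z=\partial a$.
\end{proof}

\subsection{The structure theorem}

\begin{thm}[{\cite[Theorem 3.12]{GD}}]\label{main}
Let $\OO$ be irreducible.
\begin{itemize}
\item[(a)] $H^0(G,M)$ is a subgroup of $\mh^0$, and its closure under $D$-equivalence is $\mh^0$.
\item[(b)] Sending $A$ to the class of a cocycle $c$ with $\partial A=\delta c$ defines an injective homomorphism
\[
\mh^1/\mh^0\hookrightarrow H^1(G,D)\big/\Delta_*H^1(G,\mu_n).
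\]
Its image consists exactly of the classes of the orientable cocycles.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) restates the definition of $\mh^0$. For (b), write $Z=Z^1(G,D)$, $B=B^1(G,D)$ and $K=Z^1(G,\mu_n)$, so that the target is $Z/BK$. By \eqref{filt}, and because $K$ is the kernel of $\delta$ on $Z$, we have an injection and an isomorphism
\[
\mh^1/\mh^0\ \overset{\partial}{\hookrightarrow}\ \delta Z/\delta B\ \underset{\cong}{\overset{\delta}{\longleftarrow}}\ Z/BK .
\]
Together they give the stated map. Since $\delta B=\partial\delta D\subseteq\partial M$, the class of $c$ lies in the image if and only if $\delta c\in\partial M$. By Lemma \ref{fix} with $S=\OO$, this holds if and only if $c$ is orientable.
\end{proof}

\begin{rem}
Transitivity was not used, and irreducibility served only to identify $\ker\delta$. The same proof therefore works for every $G$-stable $\OO$, with $H^1(G,\ker\delta)$ in place of $H^1(G,\mu_n)$.
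\end{rem}

\subsection{Passing to the stabilizers}
For computations one wants characters in place of cocycles. Let $S$ be a transitive $G$-set, and let $H$ be the stabilizer of a point $s_0$. Choose $g_s\in G$ with $g_ss_0=s$ and $g_{s_0}=1$. By \eqref{coc}, a cocycle $z\in Z^1(G,\mu_n^S)$ defines a character $\psi_z(h)=z(h)_{s_0}$ of $H$.

\begin{prop}\label{stab}
The map $z\mapsto\psi_z$ induces an isomorphism $H^1(G,\mu_n^S)\cong\Hom(H,\mu_n)$. If $gs=s$, then $z(g)_s=\psi_z(g_s^{-1}gg_s)$.
\end{prop}

\begin{proof}
Let $gs=s$ and $h=g_s^{-1}gg_s$. Expanding both sides of $z(gg_s)_s=z(g_sh)_s$ by \eqref{coc} gives $z(g)_s=\psi_z(h)$. By Lemma \ref{fix}, $\psi_z$ is therefore trivial exactly when $z$ is a coboundary. Given a character $\psi$, the formula $z(g)_{gs}=\psi(g_{gs}^{-1}gg_s)$ satisfies \eqref{coc} and has $\psi_z=\psi$.
\end{proof}

Let $H_X,H_Y$ be the stabilizers of basepoints $x_0\in X$, $y_0\in Y$. Then $H^1(G,D)$ is the group of pairs $(\psi_X,\psi_Y)$ of characters of $H_X$ and $H_Y$, and $\Delta_*H^1(G,\mu_n)$ consists of the pairs restricted from one character of $G$. A pair is orientable when
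\[
\psi_X(g_x^{-1}gg_x)=\psi_Y(g_y^{-1}gg_y)\quad\text{for all }(x,y)\in\OO\text{ and all }g\text{ fixing }x,y .
\]
For an orientable cocycle $c$, the solutions of \eqref{key} form a coset of $H^0(G,M)$. So one entry in each orbit may be chosen freely, and the others are given by $A_{gx,gy}=A_{x,y}\,c(g)_{gx}/c(g)_{gy}$.

\section{Examples - Projective-Space, Grassmannian and Flag-Variety weighing matrices}

\subsection{The matrices}
Let $F=\FF_q$ and $1<n\mid q-1$. Fix a surjective homomorphism $\chi:F^\times\to\mu_n$, and put $\chi(0)=0$. Let $d=d_1+\dots+d_r$, with all $d_k>0$. Let $X$ be the set of \emph{flags}
\[
0=V_0\subset V_1\subset\dots\subset V_r=F^d,\qquad \dim V_k/V_{k-1}=d_k .
\]
Their number is the Gaussian multinomial coefficient $\gauss{d}{d_1,\dots,d_r}$. The group $G=GL_d(F)$ acts on $X$. As in \cite{GD}, let $Y$ be a second copy of $X$, on which $g$ acts as $g^\dagger=(g^{-1})^T$. Let $x_0$ be the standard coordinate flag.

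For each subspace $V$ of $F^d$, fix a matrix $B_V$ whose columns are a basis of $V$. For $x=(V_k)\in X$ and $y=(W_k)\in Y$ define
\begin{equation}\label{entries}
A_{x,y}=\prod_{k=1}^{r-1}\chi\bigl(\det B_{V_k}^TB_{W_k}\bigr).
\end{equation}

\begin{thm}[{\cite[Theorem 6.13]{GD}}]\label{flag}
If $n\ge r$, then
\[
A\in GW\left(\gauss{d}{d_1,\dots,d_r},\ q^{\frac12(d^2-\sum_k d_k^2)};\ n\right).
\]
The support of $A$ is the $G$-orbit of $(x_0,x_0)$ in $X\times Y$, and every element of $G$ lifts to an automorphism of $A$.
\end{thm}

\begin{proof}
\emph{Automorphisms.} Define invertible matrices $T(g,V)$ by $gB_V=B_{gV}T(g,V)$, and put $\lambda(g,x)=\prod_{k=1}^{r-1}\chi(\det T(g,V_k))\in\mu_n$. Since $B_V^TB_W=(gB_V)^T(g^\dagger B_W)$, we get
\begin{equation}\label{equiv}
A_{x,y}=\lambda(g,x)\,A_{gx,\,g^\dagger y}\,\lambda(g^\dagger,y).
\end{equation}
So $g$ lifts to an automorphism.

\emph{Orthogonality.} Let $x=(V_k)$ and $x'=(V'_k)$ be distinct flags, and let $i$ be the first index with $V_i\ne V'_i$. Choose $v\in V_i\setminus V'_i$, and let $j$ be the first index with $v\in V'_j$. Then $1\le i<j\le r$. Choose a linear form $f$ that vanishes on $V'_{j-1}$ and has $f(v)=1$. With $t$ a generator of $F^\times$, define
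\[
g(u)=u+(t-1)f(u)\,v .
\]
This map is the identity on $\ker f$ and multiplies $v$ by $t$. So it preserves each subspace containing $v$, and has determinant $t$ there.

The spaces $V_k$ with $k\ge i$ and $V'_k$ with $k\ge j$ contain $v$. All the other members of the two flags lie in $V'_{j-1}\subseteq\ker f$. Hence $g$ fixes $x$ and $x'$. When $gV=V$, the matrix $T(g,V)$ represents $g|_V$, so $\lambda(g,x)=\chi(t)^{r-i}$ and $\lambda(g,x')=\chi(t)^{r-j}$. Now \eqref{equiv} gives
\[
(AA^*)_{x,x'}=\chi(t)^{j-i}\sum_y A_{x,\,g^\dagger y}\,\overline{A_{x',\,g^\dagger y}}=\chi(t)^{j-i}(AA^*)_{x,x'} .
\]
Since $\chi(t)$ has order $n$ and $0<j-i<r\le n$, we conclude that $(AA^*)_{x,x'}=0$.

\emph{Support and weight.} We have $A_{x,y}\ne0$ exactly when $F^d=V_k\oplus W_k^\perp$ for all $k$, where $\perp$ refers to the standard bilinear form. Such pairs $(x,y)$ correspond bijectively to the decompositions $F^d=U_1\oplus\dots\oplus U_r$ with $\dim U_k=d_k$, through
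\[
V_k=U_1\oplus\dots\oplus U_k,\qquad W_k^\perp=U_{k+1}\oplus\dots\oplus U_r .
\]
Indeed, a decomposition gives such a pair, and is recovered from it as $U_k=V_k\cap W_{k-1}^\perp$. Conversely, for any such pair these intersections satisfy $V_k=V_{k-1}\oplus U_k$. This gives the first equation, and the second follows from the inclusion $\supseteq$ by counting dimensions.

The bijection respects $G$, because $(g^\dagger W)^\perp=g(W^\perp)$. The group $G$ is transitive on decompositions, and the coordinate decomposition gives $(x_0,x_0)$. This identifies the support. For fixed $x$, each $U_k$ is an arbitrary complement of $V_{k-1}$ in $V_k$, and there are $q^{d_k(d_1+\dots+d_{k-1})}$ of these. So every row has $q^{\sum_{l<k}d_ld_k}$ nonzero entries, which is the stated weight.
\end{proof}

\subsection{Grassmannians and projective spaces}
For $r=2$ the condition $n\ge r$ is automatic, and we obtain the following.

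\begin{cor}[{\cite[Theorems 6.1 and 6.9]{GD}}]
Let $0<k<d$ and $1<n\mid q-1$. The matrix $\bigl(\chi(\det B_V^TB_W)\bigr)$, indexed by the $k$-dimensional subspaces of $\FF_q^d$, lies in $GW\bigl(\gauss{d}{k},q^{k(d-k)};n\bigr)$. It is supported on the pairs with $V\cap W^\perp=0$, and every element of $GL_d(\FF_q)$ lifts to an automorphism of it.
\end{cor}

\begin{ex}
The case $k=1$ is the Projective-Space matrix. If also $d=2$, represent the rows by $(a,1)^T$ and $(1,0)^T$, and the columns by $(1,-b)^T$ and $(0,1)^T$. The result is the matrix $(\chi(a-b))_{a,b\in F}$, bordered by ones with a zero in the corner. This is Paley's conference matrix.
\end{ex}

\section{$H^2$-developed matrices}

\subsection{The last step of the filtration}
We return to the setting of Section 2. Recall that $H^2(G,\mu_n)$ is the group of \emph{$2$-cocycles}, the functions $\omega:G\times G\to\mu_n$ with
\begin{equation}\label{two}
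\omega(g,h)\,\omega(gh,k)=\omega(h,k)\,\omega(g,hk),
\end{equation}
modulo the coboundaries $db$ with $b:G\to\mu_n$. Call $c\in C^1(G,D)$ \emph{projective} if $dc$ takes its values in $\mu_n$. Then $dc$ is a $2$-cocycle, by \eqref{mult} and associativity.

\begin{thm}[{cf.\ \cite[\S7]{GD}}]\label{h2}
Let $\OO$ be irreducible.
\begin{itemize}
\item[(a)] For $c\in C^1(G,D)$, the equation $\partial A=\delta c$ has a solution $A\in M$ if and only if $c$ is projective and orientable.
\item[(b)] The rule $A\mapsto[dc]$ defines an injective homomorphism $\mh^2/\mh^1\hookrightarrow H^2(G,\mu_n)$. Its image consists of the classes $[dc]$ with $c$ projective and orientable.
\item[(c)] A $2$-cocycle $\omega$ equals $dc$ for some $c\in C^1(G,D)$ if and only if its restrictions to $H_X$ and $H_Y$ are coboundaries. These $c$ then form a coset of $Z^1(G,D)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Since $d\delta c=\delta dc$, the function $c$ is projective exactly when $\delta c$ is a cocycle. Now apply Lemma \ref{fix} with $S=\OO$.

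(b) The matrix $A$ determines $c$ up to multiplication by an arbitrary $b:G\to\mu_n$, which multiplies $dc$ by $db$. So $[dc]$ is well defined and multiplicative in $A$. It is trivial exactly when some choice of $c$ has $dc=1$, that is, when $A\in\mh^1$. The image is given by (a).

(c) If $dc=\omega$, then $\psi(h)=c(h)_{x_0}$ satisfies $d\psi=\omega$ on $H_X$, and likewise for $H_Y$. For the converse, divide $\omega$ by the constant $\omega(1,1)$, which is a coboundary. Then $\omega(1,g)=\omega(g,1)=1$ by \eqref{two}. Let $E=\mu_n\times G$ be the central extension with product $(\zeta,g)(\zeta',h)=(\zeta\zeta'\omega(g,h),gh)$, acting on $X$ through $G$.

If $\omega=d\psi$ on $H_X$, then $(\zeta,h)\mapsto\zeta\psi(h)$ is a character of the stabilizer of $x_0$ in $E$, and $\psi(1)=1$. Proposition \ref{stab} yields a cocycle $z\in Z^1(E,\mu_n^X)$ with $z(\zeta,1)$ equal to the constant $\zeta$. Put $c(g)=z(1,g)$ on $X$. Then
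\[
c(g)\cdot gc(h)=z(\omega(g,h),gh)=\omega(g,h)\,c(gh).
\]
Define $c$ on $Y$ in the same way. The last assertion holds because $d$ is a homomorphism with kernel $Z^1(G,D)$.
\end{proof}

Thus a Cohomology-Developed matrix is specified, up to $D$-equivalence, by a class in $H^2(G,\mu_n)$ that is trivial on the two stabilizers, a pair of characters of the stabilizers, and one entry in each orbit. The only constraint on these data is orientability.

\subsection{Cocyclic matrices}
Let $X$ and $Y$ be copies of $G$, with the action by left multiplication. For a $2$-cocycle $\omega$, define $C(\omega)\in M$ by $C(\omega)_{x,y}=\omega(x^{-1},y)$. A \emph{cocyclic matrix} is an entrywise product of some $C(\omega)$ with a $G$-invariant matrix.

\begin{cor}[{\cite[Theorem 7.8]{GD}}]
In this case $\mh^1=\mh^0$ and $\mh^2/\mh^0\cong H^2(G,\mu_n)$. Moreover, $\mh^2$ is the closure under $D$-equivalence of the set of cocyclic matrices with support $\OO$.
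\end{cor}

\begin{proof}
The stabilizers are trivial, so $H^1(G,D)=1$ by Proposition \ref{stab}, and $\mh^1=\mh^0$ by Theorem \ref{main}. Put $c(g)_x=\omega(x^{-1},g)$ and $c(g)_y=\omega(g,g^{-1}y)$. Equation \eqref{two} for the triple $(x^{-1},g,g^{-1}y)$ gives $\partial C(\omega)=\delta c$, so $c$ is projective. For the triple $(x^{-1},g,h)$ it gives $dc(g,h)_x=\omega(g,h)$. Hence the injection of Theorem \ref{h2}(b) sends $C(\omega)$ to $[\omega]$. It is therefore onto, and each coset of $\mh^0$ in $\mh^2$ contains some $C(\omega)$.
\end{proof}

\end{document}
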